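# Convex Hulls of Finitely Many Points on Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a space of constant curvature, the convex hull of finitely many nearby points is a compact polytope. We first show that this property characterizes constant curvature: every other connected Riemannian manifold of dimension at least three contains arbitrarily small triples whose convex hull is not closed. This proves a conjecture of Lytchak and Petrunin, the exact form of a conjecture of Berger. The obstruction persists for any larger number of points, and when weighted Fréchet means are used in place of geodesic segments.

Second, we classify the finite sets with closed convex hull in symmetric spaces. The classification covers all finite sets in simply connected spaces of nonpositive curvature, and all finite subsets of a regular geodesic ball in general. The hull is closed exactly when it is a product of Euclidean, spherical and hyperbolic polytopes. Otherwise its closure has infinitely many extreme points. In particular, three positive definite matrices that are not on a geodesic have a closed convex hull if and only if they lie in a totally geodesic surface.

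## 1. Introduction

The convex hull of $k+1$ points of a Euclidean space has three equivalent descriptions. It is the smallest convex set containing the points, the set of their weighted means, and the result of finitely many rounds of joining points by segments. In particular it is compact, and its extreme points are among the given points.

On a Riemannian manifold these constructions differ. Weighted Fréchet means give the barycentric simplex, on which Pennec (2018) built a generalization of principal component analysis. He pointed out (Section 5.2 there) that this simplex cannot equal the convex hull unless it is totally geodesic. The convex hull itself is an increasing union of compact sets, obtained by joining points by geodesics over and over. Berger (2003, Note 6.1.3.1) asked what this set is for three points, and conjectured that it is usually not closed. The question has since come up in the analysis of positive definite matrices (Fletcher et al., 2009), in tree spaces (Lin et al., 2017) and in optimization (Bento et al., 2021). Compactness of such hulls has also served as a hypothesis in Riemannian convex analysis (Ledyaev et al., 2006).

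Lytchak and Petrunin (2022) confirmed Berger's conjecture for generic metrics, and proposed the following exact form.

> **Conjecture (Lytchak and Petrunin).** If every three-point subset of a connected Riemannian manifold of dimension at least 3 has compact convex hull, then the manifold has constant curvature.

Their generic metrics have no geodesic along which the Jacobi operator preserves a parallel proper subspace of dimension at least two containing the velocity. This excludes the manifolds most used in statistics, such as positive definite matrices, complex projective spaces and Grassmannians. Indeed, every geodesic of a symmetric space of dimension at least three carries such a subspace. Nor can segments be kept out of the boundaries of convex bodies: Qiu (2026) constructs such bodies in every manifold of dimension three or four. The recent examples of Goodwin (2026) and Lytchak (2026) concern a different question, the compactness of the *closed* hull in spaces that are not locally compact.

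We first prove the conjecture for all smooth metrics, in a local form that also covers iterated Fréchet means. We then show that the only polytopes of a symmetric space, within its regular range of distances, are products of the classical ones. This decides, for each finite set in that range, whether its hull is closed.

### Paper Organization

Section 2 recalls the key lemma of Lytchak and Petrunin on tangent cones, which both proofs use. Section 3 proves the conjecture (Theorems 1 and 2). We magnify a small hull in a direction normal to one of its triangles, and show that the limiting height function would satisfy incompatible conditions. Section 4 classifies the compact convex sets with finitely many extreme points in symmetric spaces (Theorem 3). Section 5 applies this to finite sets and barycentric simplexes (Theorem 4), with two examples.

## 2. Convex sets in Riemannian manifolds

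### 2.1. Hulls and mean points

Let $\mathcal M$ be a smooth connected Riemannian manifold of dimension $n$. We write $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$ for the curvature and $R_v=R(\cdot,v)v$ for the Jacobi operator. A set is *convex* if it contains every minimizing geodesic, or *segment*, between two of its points. A point of a convex set is *extreme* if it is not interior to a segment of the set. A smooth function is *strictly convex* if its Hessian is positive definite. The letter $A$ denotes positive constants that may change from line to line.

If $\kappa\ge0$ bounds the sectional curvature from above, put
$$r_{\mathcal M}=\min\{\operatorname{inj}(\mathcal M),\ \pi/(2\sqrt\kappa)\}.$$
A geodesic ball of radius less than $r_{\mathcal M}/2$ is called *regular*. It is convex, the map $(x,y)\mapsto\log_xy$ is smooth on it, and squared distances to its points are strictly convex on it. Finitely many of its points $y_i$ with positive weights $\lambda_i$ have a unique Fréchet mean $x$. This mean lies in the ball and satisfies $\sum\lambda_i\log_xy_i=0$ (Karcher, 1977; Afsari, 2011). Sufficiently small balls of any manifold, complete or not, have the same properties, and we call them regular too.

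**Definition 1 (Convex and barycentric hulls).** Let $X$ be a finite subset of a regular ball. Its convex hull $\operatorname{conv}(X)$ is the smallest convex set containing $X$. Its barycentric hull $\operatorname{bar}(X)$ is the smallest set that contains $X$ and the positively weighted Fréchet means of all its own finite subsets.

No closure is taken in this definition. Both hulls are convex. Throughout the paper, $C$ denotes a compact convex set that lies in a regular ball or has diameter less than $r_{\mathcal M}$.

**Definition 2 (Mean points and generating sets).** A point $x\in C$ is a *mean point* of $C$ if $\sum\lambda_i\log_xy_i=0$ for some nonempty finite family $y_i\in C\setminus\{x\}$ and some $\lambda_i>0$. A finite set $X\subset C$ *generates* $C$ if every point of $C\setminus X$ is a mean point.

Every non-extreme point is a mean point. Each point of either hull outside $X$ first appears, at some stage of the iterative construction, as a mean of earlier points. Hence, **if $\operatorname{conv}(X)$ or $\operatorname{bar}(X)$ is closed, it is a compact convex set generated by $X$.**

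### 2.2. Tangent cones

The tangent cone $K_x$ of $C$ at $x$ is the closure of $\mathbb R_+\log_xC$. It is a convex cone. We write
$$L_x=K_x\cap(-K_x),\qquad N_x=\{\nu:\langle\nu,u\rangle\le0\ \text{ for all }u\in K_x\}.$$
The normal cone $N_x$ spans $L_x^\perp$. Tangent spaces along a geodesic are always identified by parallel transport.

**Lemma 1 (Lytchak and Petrunin, 2022, Key lemma).** *Let $\gamma$ be a geodesic in $C$, defined on an open interval. The cone $K_{\gamma(t)}$ does not depend on $t$. Denote it by $K_\gamma$, and define $L_\gamma$ and $N_\gamma$ accordingly. Then:*

*(a) $R_{\gamma'}w\in\overline{K_\gamma+\mathbb Rw}$ for every $w\in K_\gamma$;*

*(b) $R_{\gamma'}L_\gamma\subset L_\gamma$.*

**Lemma 2 (Endpoints).** *If a segment $\gamma$ of $C$ starts at $x$ with velocity $v\ne0$, then $K_\gamma=\overline{K_x+\mathbb Rv}$. In particular $L_x\subset L_\gamma$ and $N_\gamma=N_x\cap v^\perp$. If $v\in L_x$, then $K_\gamma=K_x$.*

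*Proof.* For $y\in C$ we have $\log_{\gamma(t)}y\in K_\gamma$. Letting $t\to0$ gives $K_x\subset K_\gamma$, and $\pm v\in K_\gamma$ as well. Conversely, $\log_x$ maps $C$ into $K_x$ and $\gamma(t)$ to $tv$. Its differential at $\gamma(t)$ therefore maps $K_\gamma$ into $\overline{K_x+\mathbb Rv}$. This differential tends to the identity as $t\to0$. ∎

**Lemma 3 (Maximum principle).** *Let a smooth function $F$ have a local maximum on $C$ at $x$. Then $\nabla F(x)\in N_x$. If $x$ is a mean point, there is a unit vector $u\in L_x$ such that $\nabla^2F(u,u)\le0$ and $R_uL_x\subset L_x$.*

*Proof.* Differentiating along the segments issuing from $x$ gives the first claim. If $\sum\lambda_i\log_xy_i=0$, every $\log_xy_i$ belongs to $L_x$. Let $u$ be the direction of one of them. The first derivative of $F$ along the corresponding segment vanishes at $x$, so the second is nonpositive. The invariance of $L_x$ follows from Lemmas 1 and 2 by continuity. ∎

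In particular, if $X$ generates $C$, a strictly convex function attains its maximum over $C$ on $X$.

## 3. Convex hulls of small configurations

### 3.1. A characterization of constant curvature

A subspace $P\subset T_o\mathcal M$ is *curvature invariant* if $R(P,P)P\subset P$.

**Theorem 1 (Obstruction carried by a triangular face).** *Let $B$ be a regular ball centered at $o$, and let $w_0=0,w_1,\dots,w_k\in T_o\mathcal M$, with $k\ge2$. Assume that $w_1,w_2$ span a plane $P$ that is not curvature invariant. If $k\ge3$, assume also that some $\nu\perp P$ satisfies $\langle\nu,w_i\rangle<0$ for all $i\ge3$.*

*Let $X_j=\{x_0^j,\dots,x_k^j\}$ and $\varepsilon_j\downarrow0$ satisfy*
$$x_0^j\to o,\qquad \varepsilon_j^{-1}\log_{x_0^j}x_i^j\to w_i .$$
*Then, for all large $j$, the set $X_j$ generates no compact convex subset of $B$. In particular, neither $\operatorname{conv}(X_j)$ nor $\operatorname{bar}(X_j)$ is closed.*

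Since the sequence $X_j$ is arbitrary, the conclusion holds on an open set of configurations. Before proving the theorem, we deduce the conjecture.

**Theorem 2 (Closed hulls force constant curvature).** *Let $n\ge3$ and $k\ge2$. The manifold $\mathcal M$ has constant curvature if and only if every point has a neighborhood in which all sets $X$ of $k+1$ points have closed convex hull. The same holds with either of the following properties in place of closedness of $\operatorname{conv}(X)$:*

- *$\operatorname{bar}(X)$ is closed;*
- *all extreme points of $\overline{\operatorname{conv}(X)}$ belong to $X$.*

*Proof.* In constant curvature, central projection from the linear model shows that both hulls of a small finite set are the same classical polytope. So all three properties hold.

Conversely, each property implies that $X$ generates a compact convex set. Any plane $P$ can be completed to a configuration $w_0,\dots,w_k$ as in Theorem 1. Hence all tangent planes are curvature invariant. This means $\langle R(u,v)v,w\rangle=0$ for all orthonormal $u,v,w$, so the sectional curvature at each point does not depend on the plane. By Schur's lemma it is constant. ∎

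The rest of this section proves Theorem 1. We suppose, along a subsequence, that $X_j$ generates a compact convex set $C_j\subset B$. The passage to the limit follows the method of relaxed limits and test functions from the theory of viscosity solutions (Crandall et al., 1992).

### 3.2. The limiting height function

Lemma 3, applied to the squared distance from $x_0^j$, shows that $C_j$ has diameter $O(\varepsilon_j)$. Identify $T_{x_0^j}\mathcal M$ with $T_o\mathcal M=\mathbb R^n$ by linear isometries that tend to the identity and send the logarithms of $x_1^j,x_2^j$ into $P$. Use normal coordinates at $x_0^j$ divided by $\varepsilon_j$, and multiply the metric by $\varepsilon_j^{-2}$.

The sets $C_j$ now lie in a fixed ball of $\mathbb R^n$. The rescaled metrics $g_j$ converge smoothly to the Euclidean metric, and their geodesics satisfy
$$x''=-\tfrac23\varepsilon_j^2R(x,x')x'+o(\varepsilon_j^2)|x'|^2 \tag{1}$$
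uniformly, where $R$ is the curvature at $o$. In this section, brackets and norms in formulas are Euclidean.

The admissible vectors $\nu$ form a nonempty open subset of $P^\perp$ (all of it when $k=2$). We choose one that is not orthogonal to $R(P,P)P$. The form $u\mapsto\langle R(w_1,w_2)u,\nu\rangle$ is then nonzero on $P$. Take orthonormal linear coordinates $(s,t)$ on $P$ with $\partial_s$ in its kernel. After choosing the sign of $s$ and rescaling $\nu$ by a positive factor,
$$\langle R(w,u)u,\nu\rangle=(ds\wedge dt)(w,u)\,dt(u)\qquad(u,w\in P). \tag{2}$$
Write $x=(s,t,\zeta)$ with $\zeta\in P^\perp$, and define
$$h_j(x)=\varepsilon_j^{-2}\langle\nu,x\rangle-\tfrac16st^2 .$$
By (1), the $g_j$-Hessians of $h_j$ converge uniformly to a smooth field of quadratic forms $H_x$. At points of $P$ and on vectors of $P$, equation (2) gives
$$H=-\tfrac23(s\,dt-t\,ds)\,dt-\tfrac13s\,dt^2-\tfrac23t\,ds\,dt=-s\,dt^2 . \tag{3}$$

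Let $\Delta$ be the Euclidean triangle with vertices $w_0,w_1,w_2$. For $A$ large, $h_j+A|x|^2$ is strictly convex. It is bounded above on $X_j$ uniformly in $j$, so $h_j$ is uniformly bounded above on $C_j$. For a linear form $f$ and $\eta>0$, the function $f+\eta|x|^2$ is strictly convex for large $j$. Hence all limits of points of $C_j$ lie in the Euclidean hull of $w_0,\dots,w_k$. If $h_j$ stays bounded below at these points, the limit satisfies $\langle\nu,x\rangle\ge0$, so it lies in $\Delta$.

Pass to a subsequence along which the closed sets $\{(x,z):x\in C_j,\ z\le h_j(x)\}$ converge in the sense of Kuratowski. The limit is the hypograph of an upper semicontinuous function $U:\Delta\to[-\infty,\infty)$. Thus $\limsup h_j(x_j)\le U(p)$ whenever $x_j\in C_j$ tends to $p$ along a subsequence. Where $U(p)$ is finite, there is a full sequence $x_j\to p$ with $h_j(x_j)\to U(p)$.

The function $U$ is finite at the vertices. Suppose it is finite at $p$ and $p'$, and join two such sequences by segments of $C_j$. These converge in $C^1$ to the straight segment $c$ from $p$ to $p'$. Along them, $h_j$ converges to the solution $z$ of $z''=H_c(c',c')$ with end values $U(p)$ and $U(p')$. Therefore $U\circ c\ge z$. It follows that $U$ is finite on $\Delta$ and that, on every straight segment $c$ of $\Delta$,
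$$U\circ c-z\ \text{ is concave whenever }\ z''=H_c(c',c'). \tag{4}$$
Being also upper semicontinuous, $U$ is continuous on each closed segment.

### 3.3. Consequences of the absence of new extreme points

**Lemma 4 (Flat directions).** *If $x_j\in C_j$ tends to an interior point $p$ of $\Delta$, every vector of $P$ is a limit of vectors of $L_{x_j}$.*

*Proof.* Let $\lambda_0,\lambda_1,\lambda_2$ be the barycentric coordinates of $\Delta$, extended to $\mathbb R^n$ independently of $\zeta$. Put
$$\Phi(x,\xi)=\sum_{i=0}^2\lambda_i(x)\langle\xi,w_i-x\rangle^2+A\langle\nu,x\rangle .$$
For $A$ large, $\Phi(w_i,\xi)\le0$ for all $0\le i\le k$ and all unit $\xi$. For fixed $\xi$, the function $\Phi$ is affine along Euclidean lines orthogonal to $\xi$. Fix $\eta>0$. For large $j$, the function $\Phi+\eta|x|^2$ then has positive second derivative along every $g_j$-geodesic of $C_j$ equipped with a parallel unit normal field $\xi$.

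For $a>0$, consider the compact set
$$Z_a=\{(x,\mu,\xi):x\in C_j,\ |\mu|_{g_j}\le a,\ |\xi|_{g_j}=1,\ \mu\pm\xi\in N_x\}.$$
Suppose $\Phi+\eta|x|^2$ attains its maximum on $Z_a$ over a mean point $x$, with points $y_i$ as in Definition 2. The vectors $\log_xy_i$ lie in $L_x$, so they are orthogonal to $\xi$. By Lemma 2, parallel transport of $(\mu,\xi)$ from $x$ toward $y_i$ stays in $Z_a$. The initial derivative of our function depends linearly on $\log_xy_i$, so it is nonnegative for some $i$. The second derivative is positive, which contradicts maximality. Hence the maximum is attained over $X_j$.

Since $N_x$ spans $L_x^\perp$, every unit $\xi\perp L_x$ occurs in some $Z_a$. Letting $j\to\infty$ and then $\eta\to0$, we find that every limit $\xi$ of unit vectors $\xi_j\perp L_{x_j}$ satisfies
$$\sum_{i=0}^2\lambda_i(p)\langle\xi,w_i-p\rangle^2=\Phi(p,\xi)\le0 .$$
All $\lambda_i(p)$ are positive, so $\xi\perp P$. This is the assertion. ∎

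**Lemma 5 (Test functions).** *Let $D\subset P$ be a closed rectangle that meets $\Delta$ and contains none of its vertices. Let $\varphi$ be smooth on $P$, and assume that $U-\varphi$ attains its maximum over $\Delta\cap D$ only at interior points of $D$. Then there are $p\in\Delta\cap D$ and a unit vector $u\in P$ with*
$$H_p(u,u)\le D^2\varphi_p(u,u).$$
*If $D$ lies in the interior of $\Delta$, one can take $u=\partial_s$.*

*Proof.* Fix $\Lambda>0$. Let $x_j$ maximize
$$F_j=h_j-\varphi(s,t)+\Lambda|\zeta|^2$$
among the points of $C_j$ with $(s,t)\in D$. By the defining properties of $U$, a subsequence of $x_j$ tends to a maximum point $p$ of $U-\varphi$ on $\Delta\cap D$. For large $j$, the point $x_j$ is therefore a local maximum of $F_j$ on $C_j$ and does not belong to $X_j$. Lemma 3 provides unit vectors $u_j\in L_{x_j}$, and any limit $u$ of these satisfies
$$H_p(u,u)-D^2\varphi_p(u,u)+2\Lambda|d\zeta(u)|^2\le0 . \tag{5}$$

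Suppose that $D$ lies in the interior of $\Delta$, and let $w\in P$. By Lemma 4, $w$ is a limit of vectors $w^j\in L_{x_j}$. By Lemma 3, the Jacobi operator of $g_j$ in the direction $u_j$ maps $w^j$ into $L_{x_j}$, which is orthogonal to $\nabla F_j$. The curvature tensor of $g_j$ is $\varepsilon_j^2(R+o(1))$, and $\varepsilon_j^2\nabla F_j\to\nu$. Hence
$$\langle R(w,u)u,\nu\rangle=0\qquad\text{for all }w\in P. \tag{6}$$

Now let $\Lambda\to\infty$ and take a limit of the pairs $(p,u)$. By (5), the limiting vector lies in $P$ and satisfies the stated inequality. In the interior case, (6) and (2) give $dt(u)=0$. ∎

### 3.4. Proof of Theorem 1

We claim that the concave function in (4) is affine along each edge of $\Delta$, and along each chord parallel to $\partial_s$.

Suppose this fails. By continuity it fails on a compact subsegment $I$ of the open edge or open chord. Choose orthonormal affine coordinates $(\sigma,\tau)$ with $I=[\sigma_0,\sigma_1]\times\{0\}$, and with $\tau\ge0$ on $\Delta$ in the case of an edge. Let $z(\sigma)$ solve $z''=H_{(\sigma,0)}(\partial_\sigma,\partial_\sigma)$ and agree with $U$ at the ends of $I$. Then $U-z>0$ inside $I$.

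Put $\psi=z-\eta\sigma^2$. For small $\eta>0$, the maximum $m$ of $U-\psi$ on $I$ exceeds both end values. Let $D=[\sigma_0,\sigma_1]\times[-r,r]$. For small $r$, this rectangle contains no vertex, and by upper semicontinuity $U-\psi<m$ on its sides $\sigma=\sigma_0,\sigma_1$.

*Case of a chord that is not an edge.* We may assume that $D$ lies in the interior of $\Delta$. For $A$ large, Lemma 5 applies to $\varphi=\psi+A\tau^2$. By (3), $z''=0$, and we get $0=H(\partial_s,\partial_s)\le\psi''=-2\eta$. This is a contradiction.

*Case of an edge.* Decrease $r$ so that $H(\partial_\sigma,\partial_\sigma)-\psi''\ge\eta$ on $D$. Choose $b$ so large that the form $H-D^2\psi+2b\,d\tau^2$ on $P$ is positive definite at every point of $D$. For $A>br$ large enough, Lemma 5 applies to $\varphi=\psi+A\tau-b\tau^2$. It contradicts the choice of $b$. The claim is proved.

The coordinate $t$ has a strict extremum on $\Delta$ at some vertex $(s_0,t_0)$. Write $r=t-t_0$. The two edges at this vertex have equations $s=s_0+\alpha_\pm r$, with $\alpha_+\ne\alpha_-$. By the claim and (3), the restrictions $U_\pm(r)$ of $U$ to them satisfy
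$$U_\pm''=-s_0-\alpha_\pm r,\qquad U_+(0)=U_-(0).$$
Between the two edges, $U$ is affine in $s$. So $U=a(r)+b(r)s$, where $a$ and $b$ are smooth for $r\neq0$ and
$$b(r)=\frac{U_+(r)-U_-(r)}{(\alpha_+-\alpha_-)\,r}=\text{const}-\frac{r^2}6 .$$
The matrix of $D^2U-H$ thus has $ss$-entry $0$ and $st$-entry $-r/3\ne0$. It is indefinite, whereas (4) requires it to be negative semidefinite. This contradiction proves Theorem 1. ∎

## 4. Polytopes in symmetric spaces

Theorem 1 concerns configurations that are small compared with their shape. In symmetric spaces we can treat each configuration individually. Recall that $r_{\mathcal M}=\infty$ for a simply connected symmetric space of nonpositive curvature. We refer to Helgason (1978) for the standard structure theory.

**Definition 3 (Product polytope).** A *product polytope* is a metric product of finitely many compact convex polytopes, each lying in a Euclidean space, a hyperbolic space or an open hemisphere. The curvatures of the factors are arbitrary.

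**Theorem 3 (Classification of polytopes).** *Let $C$ be a nonempty compact convex subset of a Riemannian symmetric space $\mathcal M$, with $\operatorname{diam}C<r_{\mathcal M}$. Then $C$ has finitely many extreme points if and only if it is isometric to a product polytope.*

One direction is clear. For the other, we assume throughout this section that the set $\operatorname{Ext}$ of extreme points of $C$ is finite.

The set $C$ is the closure of a connected totally geodesic submanifold (Cheeger and Gromoll, 1972, Theorem 1.6). This submanifold extends to a complete totally geodesic immersed one. Its universal cover $\mathcal M'$ is symmetric, satisfies $r_{\mathcal M'}\ge r_{\mathcal M}$, and contains an isometric lift of $C$. We may therefore assume that **$\mathcal M$ is simply connected and $C$ has nonempty interior**. We also assume $n\ge2$, the other cases being trivial.

A point $p\in C$ is a *vertex* if $L_p=0$, or equivalently if $N_p$ has nonempty interior. Vertices are extreme points. To see that one exists, choose $z$ in the interior of $C$ and equidistant from no two extreme points. By strict convexity, $\operatorname{dist}^2(z,\cdot)$ attains its maximum over $C$ at a single extreme point $p$. The same point $p$ maximizes the distance from every $z'$ near $z$. So $N_p$ contains the open set of vectors $-\log_pz'$.

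Along a unit speed geodesic with velocity $v$, the tensor $R$ is constant, and we write $T=R_v$. Let $s_\lambda$ solve $s''+\lambda s=0$ with $s(0)=0$ and $s'(0)=1$, and put $c_\lambda=s_\lambda'$. The Jacobi fields vanishing at time $0$ are $t\mapsto s_T(t)V$. For every eigenvalue $\lambda$ of $T$,
$$s_\lambda(t)>0\quad\text{and}\quad c_\lambda(t)>0\qquad(0<t<r_{\mathcal M}). \tag{7}$$

### 4.1. Segments issuing from a vertex

**Lemma 6 (Fans).** *Let $\gamma:[0,\ell]\to C$ be a unit speed segment with velocity $v$. Assume that $y=\gamma(\ell)$ is not extreme and that $\gamma$ cannot be prolonged in $C$ beyond $y$. Then there is a unit vector $w\perp v$ with the following property.*

*For $0<t<\ell$, the set $C$ contains a smooth surface through $\gamma(t)$, tangent to the plane spanned by $v$ and $w_t=s_T(t)s_T(\ell)^{-1}w$. This plane lies in $L_\gamma$, and the $L_\gamma^\perp$-component of the second fundamental form satisfies*
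$$|\mathrm{II}^\perp(u,u)|\le A\,\frac{\ell(\ell-t)}t\,|u|^2 . \tag{8}$$
*The constant depends only on $\mathcal M$ and $\operatorname{diam}C$.*

*Proof.* Some segment $\sigma$ of $C$ has $y=\sigma(0)$ in its interior. It is not tangent to $\gamma$, since $\gamma$ cannot be prolonged. Parametrize it so that $\sigma'(0)=w+\beta v$, with $w\perp v$ of unit length. By Lemma 2, $w\in L_\gamma$. By Lemma 1(b), $w_t$ and $w_t'$ lie in $L_\gamma$ too.

The segments from $\gamma(0)$ to $\sigma(a)$, parametrized by $t\in[0,\ell]$, form the required surface. At $a=0$, the variation field is $J=w_t+(\beta t/\ell)v$. The field $W=\nabla_a\partial_a$ vanishes at $t=0$ and $t=\ell$. Differentiating the Jacobi equation in $a$, and using $\nabla R=0$ and the Bianchi identity, gives
$$W''+TW=-4R(J,v)J'.$$
Since $R(w_t,v)v\in L_\gamma$, the projection of this equation to $L_\gamma^\perp$ is
$$(W^\perp)''+TW^\perp=-4\big(R(w_t,v)w_t'\big)^\perp .$$
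The right side is at most $A/\ell$ in norm. As $\ell\le\operatorname{diam}C<r_{\mathcal M}$, this Dirichlet problem is uniformly solvable, and $|W^\perp(t)|\le At(\ell-t)/\ell$. Finally,
$$\mathrm{II}^\perp(v,v)=0,\qquad \mathrm{II}^\perp(v,J)=(J')^\perp=0,\qquad \mathrm{II}^\perp(J,J)=W^\perp,$$
and $|w_t|\ge t/(A\ell)$. This gives (8). ∎

Suppose a smooth function $F$ has a local maximum on $C$ at $\gamma(t)$. Its gradient is orthogonal to $L_\gamma$. Restricting $F$ to the surface of Lemma 6 gives
$$\nabla^2F(u,u)\le A\,|\nabla F|\,\ell^2/t\qquad\text{for all unit }u\text{ in some 2-plane}. \tag{9}$$

The tangent cone is defined by a closure, so its boundary directions need not be directions of segments. The next lemma shows that enough of them are.

**Lemma 7 (Attained directions).** *Let $p$ be a vertex and $\nu\in\partial N_p$. Assume that $N_p$ contains a ball having $\nu$ on its boundary, and let $v$ be the outer unit normal of $N_p$ at $\nu$. Then $\exp_p(tv)\in C$ for all small $t>0$.*

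*Proof.* Since $N_p$ is a cone, $v\in K_p$ and $\langle\nu,v\rangle=0$. Let the ball have radius $2c$, so that its center is $\nu-2cv$. Then $\langle\nu,u\rangle\le-2c(|u|-\langle u,v\rangle)$ for all $u\in K_p$. For small $\eta>0$ and $u=\log_px$, put
$$F(x)=\langle\nu,u\rangle+c\big(|u|-\langle u,v\rangle\big)+\eta|u|-|u|^2 .$$
This function is positive at points near $p$ on segments of $C$ whose directions are close enough to $v$. On $C$ it is at most $-c(|u|-\langle u,v\rangle)+\eta|u|-|u|^2$.

A maximum point $x_\eta$ of $F$ on $C$ therefore lies at a distance $r\in(0,\eta)$ from $p$, in a direction that tends to $v$ as $\eta\to0$. At $x_\eta$ the gradient of $F$ is bounded, and the Hessian is at least $c/r-A$ on unit vectors orthogonal to the radial direction. Every 2-plane contains such a vector.

For small $\eta$, the point $x_\eta$ is not extreme. It is thus interior to a maximal segment $[y,z]$ of $C$. Name the ends so that $d=\operatorname{dist}(x_\eta,y)\le\operatorname{dist}(x_\eta,z)$. Since $p$ is extreme, $d\to0$ with $\eta$.

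If $y$ were not extreme, we could apply (9) to the segment of length $2d$ centered at $x_\eta$ and ending at $y$. This would give $c/r-A\le Ad$, which fails for small $\eta$. Hence $y\in\operatorname{Ext}$, and so $y=p$ for small $\eta$.

Let $\ell=\operatorname{dist}(p,z)$. Either $z\in\operatorname{Ext}\setminus\{p\}$, or (9) applied to $[p,z]$ gives $c/r-A\le A\ell^2/r$. In both cases $\ell$ is bounded below as $\eta\to0$. A limit of the segments $[p,z]$ is the required segment. ∎

### 4.2. The tangent cone at a vertex is polyhedral

Fix a unit vector $v$, and let $E_\lambda$ be the eigenspaces of $T=R_v$.

**Lemma 8 (Selection rules).** *Let $V\in E_\lambda$ and $Y\in E_\alpha$.*

*(a) The vectors $R(v,V)Y$, $R(Y,v)V$ and $R(Y,V)v$ have components only in the spaces $E_\beta$ with $\beta=(\sqrt\alpha\pm\sqrt\lambda)^2$, where the roots may be imaginary.*

*(b) $R(v,V)V\in E_0$.*

*(c) If $\lambda=0$, then $R(v,V)=0$.*

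*Proof.* In the Lie algebra of transvections, $R(U,V)Y=-[[U,V],Y]$ and $T=-\operatorname{ad}_v^2$. The derivation $\operatorname{ad}_v$ is diagonalizable over $\mathbb C$: it vanishes on the Euclidean factor, and is symmetric or skew-symmetric for an inner product on each other factor. Its eigenvalues add under brackets, which gives (a). Also $\ker\operatorname{ad}_v^2=\ker\operatorname{ad}_v$, which gives (c). For (b),
$$[v,[[v,V],V]]=-\lambda[V,V]+[[v,V],[v,V]]=0 .\qquad∎$$

**Proposition 1 (Polyhedral cones).** *At a vertex $p$, the cone $K_p$ is spanned, as a convex cone, by directions of segments from $p$ to points of $\operatorname{Ext}$.*

*Proof.* By Alexandrov's theorem (Schneider, 2014), the convex hypersurface $\partial N_p$ is twice differentiable almost everywhere. At each such point $\nu$, the set $N_p$ contains a tangent ball, and the outer unit normal $v(\nu)$ is differentiable. Its derivative $S$ is a symmetric positive semidefinite operator on $v(\nu)^\perp$.

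By Lemma 7, the maximal segment of $C$ from $p$ in the direction $v(\nu)$ has length $\ell(\nu)>0$. This length is upper semicontinuous, hence measurable, hence approximately continuous almost everywhere. Fix a point $\nu$ of twice differentiability and approximate continuity, with segment $\gamma$, direction $v$ and length $\ell$.

It suffices to prove that $\gamma(\ell)\in\operatorname{Ext}$. Indeed, $v(\nu)$ then takes finitely many values on a dense subset of $\partial N_p$. So $N_p$ is the intersection of the corresponding half-spaces, and the proposition follows by polarity.

Suppose that $\gamma(\ell)\notin\operatorname{Ext}$, and let $w$ be given by Lemma 6.

**Step 1: an orthogonality relation.** Let $\xi\perp v$ and $V=S\xi$. Let $\dot T=R(\cdot,V)v+R(\cdot,v)V$ be the derivative of $R_v$ in the direction $V$. For a function $q$, let $\dot q$ be the derivative of $q(T)$ in the direction $\dot T$. We claim that, for $q(\lambda)=e^{a\lambda}$ with $a\ge0$,
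$$\Big\langle q(T)\xi+\dot q\,\nu+\int_0^\ell R\big(v,s_T(\tau)V\big)q(T)\nu\,d\tau,\ w\Big\rangle=0 . \tag{10}$$

Fix $0<t<\ell$. By approximate continuity there are points of twice differentiability $\nu_\delta=\nu+\delta\xi+o(\delta)$, along a sequence $\delta\downarrow0$, with $\ell(\nu_\delta)>t$. Their segments $\gamma_\delta$ have directions $v_\delta=v+\delta V+o(\delta)$. By Lemma 2, $\nu_\delta\in N_{\gamma_\delta}$.

Lemma 1(a) says that the linear vector field $R_{v_\delta}$ is everywhere tangent to the closed convex set $K_{\gamma_\delta}$. By Nagumo's (1942) theorem, its forward flow preserves this set. As $R_{v_\delta}$ is symmetric, the flow also preserves the polar cone. Hence the parallel transport $\mu_\delta$ of $q(R_{v_\delta})\nu_\delta$ to $x_\delta=\gamma_\delta(t)$ belongs to $N_{x_\delta}$. Likewise $\mu=q(T)\nu$ belongs to $N_x$, where $x=\gamma(t)$.

The pair $(x_\delta,\mu_\delta)$ depends smoothly on $(v_\delta,\nu_\delta)$. In normal coordinates at $x$, we thus have $x_\delta=\delta J(t)+o(\delta)$ and $\mu_\delta=\mu+\delta m(t)+o(\delta)$, where
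$$J(t)=s_T(t)V,\qquad m(t)=q(T)\xi+\dot q\,\nu+\int_0^tR(v,J(\tau))\mu\,d\tau .$$
The integral is the usual variation of parallel transport.

Let $c$ be a curve in the surface of Lemma 6, with $c(0)=x$ and $c'(0)=u$. We add the two normality inequalities
$$\langle\mu_\delta,\log_{x_\delta}c(\delta)\rangle\le0,\qquad\langle\mu,\log_xx_\delta\rangle\le0 .$$
In the normal coordinates, this gives
$$\langle\mu_\delta-\mu,\ c(\delta)-x_\delta\rangle+\langle\mu,c(\delta)\rangle\le O(\delta^3).$$
Since $\mu\perp L_\gamma$, the terms of order $\delta^2$ yield
$$\langle m(t),u-J(t)\rangle+\tfrac12\langle\mu,\mathrm{II}^\perp(u,u)\rangle\le0 .$$
Take $u=bw_t$ with $b\in\mathbb R$, and let $t\to\ell$. By (8), $b\langle m(\ell),w\rangle\le\langle m(\ell),J(\ell)\rangle$ for every real $b$. This proves (10).

**Step 2: the relation forces $w=0$.** Write $\nu_\alpha$ and $w_\beta$ for the components in the eigenspaces of $T$. The Daleckii–Krein formula (Bhatia, 1997, Section V.3) states that
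$$\langle\dot q\,\nu,w\rangle=\sum_{\alpha,\beta}q[\alpha,\beta]\,\langle\dot T\nu_\alpha,w_\beta\rangle,$$
where $q[\alpha,\beta]=\frac{q(\alpha)-q(\beta)}{\alpha-\beta}$ for $\alpha\neq\beta$ and $q[\alpha,\alpha]=q'(\alpha)$. So (10) is a linear condition on the values of $q$ and $q'$ at the eigenvalues of $T$. The exponentials span all such data, because the functions $a\mapsto e^{a\lambda}$ and $a\mapsto ae^{a\lambda}$ are linearly independent. Hence (10) holds for every polynomial $q$.

For $\xi\in\ker S$, equation (10) reads $\langle\xi,q(T)w\rangle=0$. Each $w_\lambda$ is orthogonal to $v$, so each lies in the image of $S$. Whenever $w_\lambda\ne0$, we can therefore choose $\xi$ with
$$V=S\xi=w_\lambda,\qquad\text{and then}\qquad\langle\xi,V\rangle>0 . \tag{11}$$

Suppose first that $w_0\ne0$, and take $\lambda=0$ in (11). Choose $q$ equal to $1$ at $0$ and to $0$ at the other eigenvalues, with $q'=0$ at all of them. The integral in (10) vanishes by Lemma 8(c). The term in $\dot q$ vanishes because $\dot T$ preserves each eigenspace, by Lemma 8(a). We get $\langle\xi,V\rangle=0$, contradicting (11). Hence $w_0=0$.

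Now take $\lambda$ of largest absolute value with $w_\lambda\ne0$. Then $\lambda\ne0$ and $w_{4\lambda}=0$. Choose $q$ so that $q$ and $q'$ vanish at all eigenvalues other than $0$ and $\lambda$. Expand the last two terms of (10) in the pairs $(\nu_\alpha,w_\beta)$. A pair can contribute only if $\alpha\in\{0,\lambda\}$ or $\beta=\lambda$.

- If $\alpha=\lambda$, Lemma 8(a) requires $\beta\in\{0,4\lambda\}$, so there is no contribution.
- If $\alpha=0$, Lemma 8(a) requires $\beta=\lambda$.
- If $\beta=\lambda$, the symmetries of $R$ give
$$\langle\dot T\nu_\alpha,V\rangle=\langle R(v,V)\nu_\alpha,V\rangle=-\langle R(v,V)V,\nu_\alpha\rangle .$$
By Lemma 8(b), this vanishes unless $\alpha=0$.

Only the pair $(\alpha,\beta)=(0,\lambda)$ remains. Put $\rho=\langle R(v,V)V,\nu\rangle$. Since $\int_0^\ell s_\lambda=(1-c_\lambda(\ell))/\lambda$, equation (10) becomes
$$q(\lambda)\Big(\langle\xi,V\rangle-\frac\rho\lambda\Big)+q(0)\,\frac{\rho\,c_\lambda(\ell)}\lambda=0 .$$
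The values $q(0)$ and $q(\lambda)$ are arbitrary, and $c_\lambda(\ell)>0$ by (7). So $\rho=0$, and then $\langle\xi,V\rangle=0$. This contradicts (11). ∎

### 4.3. Edges and faces

The next lemma is in the spirit of Borbély (1995), and of a question on points of rank one in Lytchak and Petrunin (2022, Appendix B).

**Lemma 9 (Prolongation of edges).** *If $L_y=\mathbb Rv$ for a unit vector $v$, then $\exp_y(rv)\in C$ for small $r>0$.*

*Proof.* Use Fermi coordinates $(t,\zeta)$ along the geodesic $t\mapsto\exp_y(tv)$. Their Christoffel symbols are $O(|\zeta|)$, and the component of $\log_y$ orthogonal to $v$ is $\zeta+O(|\zeta|(|t|+|\zeta|))$. The cone $K_y\cap v^\perp$ contains no line. So there is $\nu\perp v$ with $\langle\nu,u\rangle\le-3|u-\langle u,v\rangle v|$ on $K_y$.

For small $r<1$, it follows that $\langle\nu,\zeta\rangle+|\zeta|^2\le-|\zeta|$ on the part $C_r$ of $C$ where $|t|,|\zeta|\le r$. We may assume that $C_r\setminus\{y\}$ contains no extreme point of $C$. For $0<\eta<\frac12$, maximize
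$$F=\langle\nu,\zeta\rangle+|\zeta|^2+\eta(t+t^2)$$
over $C_r$. The maximum is positive, because $v\in K_y$ and $dF_y(v)=\eta$. At a maximum point we thus have $t>0$ and $|\zeta|<2\eta r$. There the Hessian $2|d\zeta|^2+2\eta\,dt^2+O(\eta r)$ is positive definite, provided $r$ is small independently of $\eta$. By Lemma 3, this point is not a local maximum on $C$, so $t=r$. Letting $\eta\to0$ proves the lemma. ∎

Let $p$ be a vertex, and let $v$ span an extreme ray of $K_p$. By Proposition 1, $v$ is the direction of a segment of $C$. We call the maximal such segment $\gamma=[p,y]$ an *edge*. By Lemma 2, $L_y\subset L_\gamma=\mathbb Rv$. Lemma 9 and maximality give $L_y=0$. So **edges end at vertices**, and by Lemma 2,
$$K_p+\mathbb Rv=K_\gamma=K_y+\mathbb Rv . \tag{12}$$
In particular, each face $F$ of $K_p$ containing $v$ corresponds to a face $F'$ of $K_y$ containing $-v$, with $F+\mathbb Rv=F'+\mathbb Rv$.

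**Proposition 2 (Facets are mirrors).** *If $p$ is a vertex and $\nu$ is normal to a facet of $K_p$, the reflection in $\nu^\perp$ preserves $R$.*

*Proof.* **Two-dimensional faces are curvature invariant.** Let $F$ be a 2-face of $K_p$, spanning an oriented plane $P$. Leave $p$ along the edge of $F$ that has $F$ on its left. By (12), we reach a vertex with a 2-face that spans the transported plane $P$ and again lies on the left. Leave along the other edge of that face, and continue indefinitely.

In a parallel frame along this broken geodesic, $R$, $P$ and the cone $K_p+P$ stay fixed. The unit directions $e_0,e_1,\dots\in P$ of the edges turn left by angles in $(0,\pi)$. These angles take finitely many values, since there are finitely many vertices and faces. The $e_i$ therefore enter every open half-plane of $P$.

Let $f_i\in P$ be the left unit normal of $e_i$. It belongs to the tangent cone along the $i$-th edge. For $\mu$ in the polar of $K_p+P$, Lemma 1(a) gives
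$$\langle R(f_0,e_0)e_i,\mu\rangle=\langle R(f_i,e_i)e_i,\mu\rangle\le0\qquad\text{for all }i .$$
So the linear form $\langle R(f_0,e_0)\,\cdot\,,\mu\rangle$ vanishes on $P$. Such vectors $\mu$ span $P^\perp$, and hence $R(P,P)P\subset P$.

**They have flat normal bundle.** It follows that $\exp_pP$ is, near $p$, a totally geodesic surface. The small triangle of this surface between the two edges of $F$ lies in $C$. By Lemma 2, the tangent cone of $C$ at an interior point of the triangle is the transport of $K_p+P$. By Lemma 1, this cone is preserved by parallel transport around small geodesic triangles of the surface.

Its part in $P^\perp$ is a polyhedral cone with nonempty interior and no line, so only finitely many orthogonal maps preserve it. The normal holonomy of small loops is therefore trivial. As $R$ is parallel,
$$R(P,P)P^\perp=0 . \tag{13}$$

**Passage to facets.** Fix a vector $Y$ and put $\omega=\langle R(\cdot,\cdot)\nu,Y\rangle$. By (13), this 2-form vanishes on the span of each 2-face of the facet normal to $\nu$. Suppose it vanishes on the spans of all facets of a face $G$ of dimension $d\ge3$. On the span of $G$ we then have $\omega\wedge f=0$ for each linear form $f$ defining a facet of $G$. These forms span the dual space, because $G$ contains no line. Since $d\ge3$, this forces $\omega=0$ on the span of $G$.

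By induction, $R(U,V)\nu=0$ for all $U,V\perp\nu$. Thus every component of $R$ containing $\nu$ an odd number of times vanishes, which is the assertion. ∎

### 4.4. Proof of Theorem 3

Write the de Rham decomposition as $\mathcal M=\mathcal M_0\times\dots\times\mathcal M_m$, with $\mathcal M_0$ Euclidean and the other factors irreducible of dimension at least two.

Each reflection of Proposition 2 is the differential of an isometry of $\mathcal M$. It therefore preserves the Euclidean factor and permutes the others. It fixes a nonzero vector in each of those, so it preserves every factor. Hence each facet normal is tangent to a single factor. The facet normals at a vertex span the tangent space, so every irreducible factor admits such a reflection, and thus a totally geodesic hypersurface.

An irreducible symmetric space with a totally geodesic hypersurface has constant curvature (Iwahori, 1966; Chen and Nagano, 1978). So $\mathcal M_1,\dots,\mathcal M_m$ are spheres or hyperbolic spaces, and each $K_p$ is a product of cones tangent to the factors.

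Use the Klein chart on the hyperbolic factors. On the spherical factors, use central projection from the open hemisphere centered at the projection of a fixed vertex. These charts cover $C$, since $\operatorname{diam}C<r_{\mathcal M}$. For a facet normal $\nu$ at a vertex $p$, the inequality $\langle\log_px,\nu\rangle\le0$ becomes an affine inequality involving one factor only. All these inequalities together define a product $D$ of Euclidean polyhedra that contains $C$.

At a vertex $p$ of $C$, the tangent cone of $D$ is $K_p$, so $p$ is a vertex of $D$. Each edge of $C$ moves in one factor, is straight in the chart, and ends at a vertex. Hence the edges of $D$ at $p$ are exactly the edges of $C$ at $p$. The edge graph of a polyhedron with a vertex is connected. So all vertices of $D$ belong to $C$, and $D$ has no unbounded edge.

Thus $D$ is a product of compact polytopes. Joining points in one factor at a time shows that $D$ is the geodesic convex hull of its vertices. Therefore $D\subset C$, and $C=D$. ∎

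## 5. Convex hulls and barycentric simplexes

**Theorem 4 (Finite sets with closed convex hull).** *Let $X=\{x_0,\dots,x_k\}$ lie in a regular geodesic ball of a symmetric space. This is no restriction if the space is simply connected and nonpositively curved.*

1. *Either $\operatorname{conv}(X)$ is a product polytope with vertices in $X$, or it is not closed and its closure has infinitely many extreme points.*
2. *Suppose the vectors $\log_{x_0}x_i$, $1\le i\le k$, are linearly independent, and let $W$ be their span. Then $\operatorname{conv}(X)$ is closed if and only if $W$ is curvature invariant and the sectional curvature is constant on the planes of $W$. In that case $\operatorname{conv}(X)$ is the barycentric simplex of $X$.*
3. *If the space has dimension at least three and nonconstant curvature, and $k\ge2$, then $\operatorname{conv}(X)$ is not closed for all $X$ outside a proper analytic subset of the configurations.*

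*Proof.* (1) Let $C=\overline{\operatorname{conv}(X)}$. If $\operatorname{conv}(X)$ is closed, the extreme points of $C$ lie in $X$. So it suffices to treat the case where $C$ has finitely many extreme points. Then $C$ is a product polytope by Theorem 3.

Let $p$ be one of its vertices, and let $\nu$ be interior to $N_p$. The function $F=\langle\nu,\log_p\cdot\rangle+\operatorname{dist}^2(p,\cdot)$ is strictly convex near $p$ and has a strict local maximum on $C$ at $p$. Removing the small cap $\{F>-\eta\}$ around $p$ leaves a closed set. This set is convex, because $F$ has no interior local maximum on a segment crossing the cap. Minimality of $C$ forces $p\in X$. Hence $C=\operatorname{conv}(X)$.

(2) A product polytope of dimension at least $k$ with at most $k+1$ vertices is a $k$-simplex in a single factor. This gives the condition on $W$. Conversely, under that condition $\exp_{x_0}W$ is totally geodesic and has constant curvature. Both sets are then the classical simplex in it.

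(3) By (1), a closed hull is contained in a geodesic or has a totally geodesic 2-face with vertices in $X$. In both cases three of the points, say $x,y,z$, satisfy $u\wedge v\wedge R(u,v)v=0$, where $u=\log_xy$ and $v=\log_xz$. This analytic equation holds identically only in constant curvature. ∎

For $k=2$, the condition in (2) says simply that the three points lie in a totally geodesic surface.

### 5.1. Example on positive definite matrices

Consider symmetric positive definite matrices with the affine-invariant metric. At the identity, the curvature is a constant multiple of $[[U,V],W]$. Given $\Sigma_0,\Sigma_1,\Sigma_2$, put $U_i=\log(\Sigma_0^{-1/2}\Sigma_i\Sigma_0^{-1/2})$. The convex hull of the three matrices is closed if and only if
$$[[U_1,U_2],U_i]\in\operatorname{Span}(U_1,U_2)\qquad(i=1,2).$$
For instance, take
$$\Sigma_0=\begin{pmatrix}4&0\\0&4\end{pmatrix},\qquad \Sigma_1=\begin{pmatrix}8&0\\0&4\end{pmatrix},\qquad \Sigma_2=\begin{pmatrix}5&3\\3&5\end{pmatrix}.$$
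Here $U_1$ is a multiple of $\operatorname{diag}(1,0)$ and $U_2$ is off-diagonal, while $[[U_1,U_2],U_2]$ is a nonzero multiple of $\operatorname{diag}(1,-1)$. The hull of these three matrices is not closed, and its closure has infinitely many extreme points.

### 5.2. Example on complex projective and hyperbolic spaces

Let $\mathcal J$ be the complex structure. For orthonormal $u,v$, the vector $R(u,v)v$ is a constant multiple of $u+3\langle u,\mathcal Jv\rangle\mathcal Jv$. The curvature invariant planes are therefore the complex ones and the totally real ones. Three points of a regular ball that are not on a geodesic have a closed hull exactly when their logarithms span such a plane. This applies in particular to Kendall's spaces of planar shapes, which are complex projective spaces.

## 6. Discussion

Each round of geodesic interpolation produces a compact set. So does each round of Fréchet means of a bounded number of points. Theorem 2 thus shows that, in dimension at least three, these procedures terminate for all small triples only in constant curvature. In particular, no other metric admits a local Carathéodory theorem based on either operation.

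Theorem 4 shows that symmetry does not help. The barycentric simplex of Pennec (2018) is always described by finitely many weights. It agrees with the convex hull of independent reference points only when they lie in a totally geodesic submanifold of the same dimension and of constant curvature.

Three questions are not settled here. The first is to classify the individual configurations with closed hull in manifolds that are not symmetric. The second concerns compact symmetric spaces beyond the distance $r_{\mathcal M}$, where the factor $c_\lambda(\ell)$ in the proof of Proposition 1 may vanish. The third is whether Theorem 4 also holds for the barycentric hull, for which we only have the local result of Section 3.

## References

Afsari, B. (2011). Riemannian $L^p$ center of mass: existence, uniqueness, and convexity. *Proc. Amer. Math. Soc.* 139.

Bento, G. C., Cruz Neto, J. X. and Melo, I. D. L. (2021). Elements of convex geometry in Hadamard manifolds with application to equilibrium problems. arXiv:2107.02223.

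Berger, M. (2003). *A Panoramic View of Riemannian Geometry.* Springer.

Bhatia, R. (1997). *Matrix Analysis.* Springer.

Borbély, A. (1995). On the smoothness of the convex hull in negatively curved manifolds. *J. Geom.* 54.

Cheeger, J. and Gromoll, D. (1972). On the structure of complete manifolds of nonnegative curvature. *Ann. of Math.* 96.

Chen, B.-Y. and Nagano, T. (1978). Totally geodesic submanifolds of symmetric spaces, II. *Duke Math. J.* 45.

Crandall, M. G., Ishii, H. and Lions, P.-L. (1992). User's guide to viscosity solutions of second order partial differential equations. *Bull. Amer. Math. Soc.* 27.

Fletcher, P. T., Moeller, J., Phillips, J. M. and Venkatasubramanian, S. (2009). Computing hulls and centerpoints in positive definite space. arXiv:0912.1580.

Goodwin, A. (2026). A finite set with noncompact closed convex hull in a Hadamard space. arXiv:2609.06455.

Helgason, S. (1978). *Differential Geometry, Lie Groups, and Symmetric Spaces.* Academic Press.

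Iwahori, N. (1966). On discrete reflection groups on symmetric Riemannian manifolds. In *Proc. U.S.–Japan Seminar in Differential Geometry (Kyoto, 1965).*

Karcher, H. (1977). Riemannian center of mass and mollifier smoothing. *Comm. Pure Appl. Math.* 30.

Ledyaev, Y. S., Treiman, J. S. and Zhu, Q. J. (2006). Helly's intersection theorem on manifolds of nonpositive curvature. *J. Convex Anal.* 13.

Lin, B., Sturmfels, B., Tang, X. and Yoshida, R. (2017). Convexity in tree spaces. *SIAM J. Discrete Math.* 31. arXiv:1510.08797.

Lytchak, A. (2026). Non-compact convex hulls in CAT(0) spaces revisited. arXiv:2609.12189.

Lytchak, A. and Petrunin, A. (2022). About every convex set in any generic Riemannian manifold. *J. Reine Angew. Math.* 782. arXiv:2103.15189.

Nagumo, M. (1942). Über die Lage der Integralkurven gewöhnlicher Differentialgleichungen. *Proc. Phys.-Math. Soc. Japan* 24.

Pennec, X. (2018). Barycentric subspace analysis on manifolds. *Ann. Statist.* 46, 2711–2746. arXiv:1607.02833.

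Qiu, H. (2026). Riemannian convex bodies with a boundary geodesic segment. arXiv:2611.02355.

Schneider, R. (2014). *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. Cambridge University Press.
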